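\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}

\newcommand{\UU}{\mathfrak{U}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\hv}{h^\vee_{\mathfrak{U}}}
\newcommand{\bz}{{\bf z}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bx}{{\bf x}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bv}{{\bf v}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title[Elliptic $\vee$-systems and the WDVV equations]
{Elliptic $\vee$-systems and the WDVV equations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{WDVV equations, $\vee$-systems, elliptic functions, elliptic polylogarithms}
\subjclass{11F55, 53B50, 53D45}

\begin{abstract}
A short proof is given of Strachan's theorem that elliptic $\vee$-systems yield solutions
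of the Witten-Dijkgraaf-Verlinde-Verlinde (WDVV) equations. The associator is treated as
a single tensor. One scalar computation removes its poles, Liouville's theorem is applied
once, and the only surviving component is evaluated at the origin. No modular
transformations are used.

The original statement requires a correction. It holds as printed when the vectors are
primitive in their lattice, but can fail otherwise. The theorem is proved here with a
necessary and sufficient condition, and hence in every case in which it is true.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Many solutions of the WDVV equations are obtained by summing one special function over a
finite set of vectors. The function $z^2\log z$ leads to Veselov's $\vee$-systems
\cite{V}, the trilogarithm to Feigin's trigonometric $\vee$-systems \cite{F}, and the
elliptic trilogarithm of Beilinson and Levin \cite{BL} to Strachan's elliptic
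$\vee$-systems \cite{S}. In each case the basic theorem reduces the differential equations
to algebraic conditions on the vectors. The subject of this paper is a short proof of
that theorem in the elliptic case.

\subsection{Elliptic $\vee$-systems}

Let $\hh\cong\CC^N$, $N\geq 1$, carry a non-degenerate symmetric bilinear form $(\,,\,)$,
and write $\bz_\alpha=(\alpha,\bz)$. Let $\UU=-\UU$ be a finite set of non-zero vectors in
$\hh$, with constants $h_\alpha=h_{-\alpha}\neq 0$.\footnote{The function $f$ is even up to
quadratic terms, so nothing is lost by symmetrizing the constants and discarding those
that vanish.} On the domain $\Omega=\CC\times\hh\times\mathbb{H}$, where $\mathbb{H}$ is
the upper half-plane, consider the metric $g=2\,du\,d\tau-(d\bz,d\bz)$ and the prepotential
\begin{equation}\label{defF}
F(u,\bz,\tau)=\frac12u^2\tau-\frac12u(\bz,\bz)
+\sum_{\alpha\in\UU}h_\alpha f(\bz_\alpha,\tau)+\mu\,\Lambda(0,\tau)\,.
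\end{equation}
Here $\mu$ is a constant,
$\Lambda(z,\tau)=(2\pi i)^{-3}\mathcal{L}i_3(e^{2\pi iz},e^{2\pi i\tau})$ is the elliptic
trilogarithm, written out in (\ref{series}) below, and
$f(z,\tau)=\Lambda(z,\tau)-\Lambda(0,\tau)$.

The definition of an elliptic $\vee$-system \cite[Section 5]{S} contains the following three
conditions, {\em which are assumed throughout}:
\begin{itemize}
\item[(A)] $\sum_{\alpha\in\UU}h_\alpha\,\bz_\alpha\,\alpha=2\hv\,\bz$ for some constant $\hv$;
\item[(B)] $\sum_{\alpha\in\UU}h_\alpha\,\bz_\alpha^4=3(\bz,\bz)^2$;
\item[(C)] there is a lattice $P$, generated by a basis of $\hh$, with
$(\alpha,P)\subset\ZZ$ for all $\alpha\in\UU$.
\end{itemize}
The rest of the definition concerns two-dimensional planes. It consists of the
$\vee$-condition of \cite{FV} and three infinite families of pole conditions. The first
family states that, for each $\alpha\in\UU$ and each plane $\Pi\ni\alpha$ spanned by vectors
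of $\UU$,
\begin{equation}\label{pole}
\sum_{\beta\in\Pi\cap\UU}h_\beta(\alpha,\beta)(\beta,\alpha^\perp)^{2k+1}=0\,,
\qquad k=1,2,\ldots\,.
\end{equation}
Here $\alpha^\perp\in\Pi$ is perpendicular to $\alpha$. It is understood to be non-isotropic,
as in \cite[Section 4]{S}, where one divides by $(\alpha^\perp,\alpha^\perp)$.
The main theorem of \cite{S} asserts that for an elliptic $\vee$-system the pair $(F,g)$
satisfies the WDVV equations when
\begin{equation}\label{mu}
\mu=\frac{10}{3}\left(\hv\right)^2\,.
\end{equation}
This formulation includes both of its cases, $\hv=0$ and $\hv\neq0$.

Taken literally, the assertion is false: Example \ref{counter} is a counterexample with four
vectors. The reason is that $F$ is singular on all the hyperplanes $\bz_\alpha=m+n\tau$,
$m,n\in\ZZ$, whereas the pole conditions are derived on $\bz_\alpha=0$ alone. The other
hyperplanes are all translates of this one by $P+\tau P$ only if $\alpha$ is
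{\em primitive}, that is, if $(\alpha,P)=\ZZ$. The condition that takes account of all of
them is the following.

\begin{defn}
An $\alpha$-string is the intersection of $\UU$ with a coset $\gamma+\ZZ\alpha$. The system
$\UU$ satisfies the string condition if
\[
\sum_{\beta\in\Gamma}h_\beta(\alpha,\beta)=0
\]
for every $\alpha\in\UU$ and every $\alpha$-string $\Gamma$.
\end{defn}

Theorem \ref{main} states that, given (A), (B) and (C), the WDVV equations hold {\em if and
only if} (\ref{mu}) and the string condition hold. For primitive vectors the string
condition follows from (\ref{pole}), and the theorem of \cite{S} is recovered as printed
(Corollary \ref{printed}). Theorem \ref{main} itself does not assume primitivity, so it
proves the conclusion of \cite{S} for every system for which that conclusion is true.

\subsection{Earlier work}

The $A_N$ solution was found by Riley and Strachan from a Hurwitz space \cite{RS}, and
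related functional identities are studied in \cite{S2}. The only treatment of the general
theorem known to us is the original one. There the associator is split into three tensors.
The transformation laws of each, under lattice shifts and under the modular group, are
computed, and each is expanded to find its poles, one term being handled by the theory of
rational $\vee$-systems. They are then identified in turn with modular forms of weights
$2$, $3$ and $4$.

We keep from \cite{S} the idea that an associator without poles must be independent of
$\bz$, and the formulae of Section \ref{sectrilog}, which are reproved. The rest is replaced
by three steps:
\begin{itemize}
\item lattice shifts extend to linear isometries preserving $F$ up to quadratic terms, so no
transformation law has to be computed, and invariance kills all but one component;
\item that component is read off at $\bz=0$, which makes modularity unnecessary;
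\item all the poles on a hyperplane are governed by one scalar, the normal derivative of $F$.
\end{itemize}
The isometries are the usual translations of an affine Weyl group \cite[Chapter 6]{K}. The
string condition is Feigin's trigonometric condition \cite{F}, here imposed also on vectors
collinear with $\alpha$. Lemma \ref{residue} is a local form of the residue arguments of
\cite{V,F}, and Proposition \ref{converse} is modelled on its trigonometric counterpart
\cite{F,AF}. The lecture \cite{F2} has a part on the elliptic case which we have not been
able to consult, and no priority is claimed for the use of strings in this setting.

\section{The Elliptic Trilogarithm}\label{sectrilog}

\subsection{Notation}

Put $q=e^{2\pi i\tau}$ and $f^{(j,k)}=\partial_z^j\partial_\tau^kf$. We write
$\Phi\simeq\Psi$ if $\Phi-\Psi$ is a polynomial of degree at most two in all the variables,
and call a polynomial of degree at most one {\em affine}. The Eisenstein series are
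\[
E_2=1-24\sum_{n\geq1}\frac{nq^n}{1-q^n}\,,\qquad
E_4=1+240\sum_{n\geq1}\frac{n^3q^n}{1-q^n}\,.
\]
Apart from textbook analysis and algebra, the only result quoted without proof is
Ramanujan's identity \cite{R}
\begin{equation}\label{ramanujan}
E_2^2-\frac{12}{2\pi i}\,E_2'=E_4\,,\qquad E_2'=\frac{dE_2}{d\tau}\,.
\end{equation}

\subsection{Properties of the function $f$}

Let $L(z)=(2\pi i)^{-3}\sum_{r\geq1}e^{2\pi irz}/r^3$, continued analytically from the upper
half-plane. Then
\begin{equation}\label{cot}
L'''(z)=\frac{e^{2\pi iz}}{1-e^{2\pi iz}}=-\frac12+\frac i2\cot\pi z\,.
\end{equation}
With the Bernoulli numbers evaluated, the definition of the elliptic trilogarithm used in
\cite{S} reads
\begin{equation}\label{series}
\Lambda(z,\tau)=L(z)+\sum_{n\geq1}\bigl\{L(n\tau+z)+L(n\tau-z)\bigr\}
+\frac{z^3}{12}-\frac{z^2\tau}{24}+\frac{\tau^3}{720}\,.
\end{equation}
The third derivatives of $f$ are single-valued, so its branches agree up to $\simeq$.

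\begin{prop}\label{fprop}
{\rm(a)} The function $f$ is analytic off the lines $w:=z-m-n\tau=0$, $m,n\in\ZZ$. Near such
a line it is the sum of $-\frac1{4\pi i}w^2\log w$ and a holomorphic function.

{\rm(b)} One has $f(-z,\tau)\simeq f(z+1,\tau)\simeq f(z,\tau)$ and, for $n\in\ZZ$,
\[
f(z+n\tau,\tau)\simeq f(z,\tau)+\frac{(z+n\tau)^4-z^4}{24\tau}\,.
\]

{\rm(c)} One has $\partial_\tau^3\Lambda(0,\tau)=E_4/120$ and, as $z\to0$,
\begin{align*}
f^{(3,0)}&=-\frac1{2\pi iz}+O(z)\,, & f^{(2,1)}&=-\frac{E_2}{12}+O(z^2)\,,\\
f^{(1,2)}&=-\frac{E_2'}{12}\,z+O(z^3)\,, & f^{(0,3)}&=O(z^2)\,.
\end{align*}
\end{prop}

{\sl Proof} Part (a) holds because $L'''$ has simple poles at the integers, with residue
$-1/(2\pi i)$. By (\ref{cot}), $L(z+1)\simeq L(z)$ and $L(-z)\simeq L(z)+z^3/6$, which gives
the first two relations in (b). Shifting the summation index in (\ref{series}) gives
\begin{align*}
f(z+\tau,\tau)-f(z,\tau)&\simeq L(-z)-L(z)+\frac{(z+\tau)^3-z^3}{12}
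-\frac{2z\tau^2+\tau^3}{24}\\
&\simeq\frac{(z+\tau)^4-z^4}{24\tau}\,,
\end{align*}
and the case of general $n$ follows by telescoping. For (c), the function $f-L(z)-z^3/12+L(0)$
is holomorphic and even near $z=0$ and vanishes there. Its coefficient of $z^2$ has
$\tau$-derivative $\sum nL'''(n\tau)-\frac1{24}=-E_2/24$. Together with (\ref{cot}) this gives
the four expansions. Finally,
$\partial_\tau^3\Lambda(0,\tau)=2\sum n^3L'''(n\tau)+\frac1{120}=E_4/120$.
$~~\Box$

\section{Transformation properties of the associator}

\subsection{The associator}

Tangent vectors to $\Omega$ are regarded as elements of
$\CC\partial_u\oplus\hh\oplus\CC\partial_\tau$, and subscripts on $F$ denote directional
derivatives. The multiplication is defined by $g(X\circ Y,Z)=F_{XYZ}$, so the operators
$C_X=X\circ{}$ are self-adjoint. The WDVV equations state that the tensor
\[
\Delta(X,Y,Z,W)=g\bigl([C_X,C_Y]Z,W\bigr)=g(X\circ W,Y\circ Z)-g(X\circ Z,Y\circ W)
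\]
vanishes. This tensor is meromorphic on $\Omega$ and independent of $u$. It is skew in
$(X,Y)$, skew in $(Z,W)$, and symmetric under the exchange of these pairs. Since
$F_{uXY}=g(X,Y)$, the vector $\partial_u$ is the unity, and $\Delta$ vanishes whenever one of
its arguments is $\partial_u$.

Only one component will be needed explicitly. If $\nabla$ is the gradient in $\bz$ with
respect to $(\,,\,)$, then
$X\circ Y=F_{XY\tau}\,\partial_u-\nabla F_{XY}+g(X,Y)\,\partial_\tau$. Hence, for $\bx\in\hh$,
\begin{equation}\label{delta}
\delta(\bx):=\Delta(\partial_\tau,\bx,\bx,\partial_\tau)
=(\nabla F_{\tau\bx},\nabla F_{\tau\bx})-(\nabla F_{\tau\tau},\nabla F_{\bx\bx})
-(\bx,\bx)F_{\tau\tau\tau}\,.
\end{equation}

\subsection{Periodicity}

\begin{prop}\label{liouville}
Suppose that $\Delta$ is holomorphic on $\Omega$. Then it is independent of $\bz$, and it
vanishes if and only if $\delta(\bx)=0$ for all $\bx\in\hh$.
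\end{prop}

{\sl Proof} For $\bp\in P$ the linear map
\[
T_\bp(u,\bz,\tau)=\Bigl(u+(\bp,\bz)+\tfrac12(\bp,\bp)\tau\,,\ \bz+\bp\tau\,,\ \tau\Bigr)
\]
has inverse $T_{-\bp}$ and preserves $Q=2u\tau-(\bz,\bz)$, so it is an isometry of $g$. By (B),
\[
F=\frac{Q^2}{8\tau}+\sum_{\alpha\in\UU}h_\alpha
\Bigl\{f(\bz_\alpha,\tau)-\frac{\bz_\alpha^4}{24\tau}\Bigr\}+\mu\,\Lambda(0,\tau)\,.
\]
By (C) and Proposition \ref{fprop}(b), $T_\bp$ preserves each term up to $\simeq$. It
therefore preserves the tensor $\Delta$:
\begin{equation}\label{invariance}
\Delta|_{\bz+\bp\tau}(X,Y,Z,W)=\Delta|_{\bz}(T_{-\bp}X,T_{-\bp}Y,T_{-\bp}Z,T_{-\bp}W)\,.
\end{equation}
The isometries $\bz\mapsto\bz+\bp$ and $\bz\mapsto-\bz$ likewise preserve $F$ up to $\simeq$,
and so preserve $\Delta$.

Fix $\tau$. Every $\bz$ can be written as $\bz_0+\bp'+\bp\tau$ with $\bz_0$ in a fixed compact
set, $\bp,\bp'\in P$ and $|\bp|=O(1+|\bz|)$. Since $T_{-\bp}$ is polynomial in $\bp$, equation
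(\ref{invariance}) shows that the components of $\Delta$ are entire functions of $\bz$ of
polynomial growth. By Liouville's theorem they are polynomials and, being $P$-periodic, they
are constant.

Now let $\bv,\bw,\bx\in\hh$. Modulo $\partial_u$, the map $T_{-\bp}$ fixes $\hh$ pointwise and
sends $\partial_\tau$ to $\partial_\tau-\bp$. Equation (\ref{invariance}), applied to
$(\partial_\tau,\bv,\bw,\bx)$, thus gives $\Delta(\bp,\bv,\bw,\bx)=0$. As $P$ spans $\hh$,
the components with all four arguments in $\hh$ vanish. The symmetry $\bz\mapsto-\bz$ gives
$\Delta(\partial_\tau,\bv,\bw,\bx)=0$. Up to the symmetries of $\Delta$ there remains only
$\Delta(\partial_\tau,\bw,\bx,\partial_\tau)$, which is the symmetric bilinear form
associated to $\delta$.
$~~\Box$

\subsection{The value at the origin}

\begin{lem}\label{origin}
Let $\bx_\alpha\neq0$ for all $\alpha\in\UU$. Then
\[
\lim_{\epsilon\to0}\ \delta(\bx)\big|_{\bz=\epsilon\bx}
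=\left\{\frac{(\hv)^2}{36}-\frac{\mu}{120}\right\}E_4(\tau)\,(\bx,\bx)\,.
\]
\end{lem}

{\sl Proof} At $\bz=\epsilon\bx$, Proposition \ref{fprop}(c) and (A) give
$F_{\tau\tau\tau}=\mu E_4/120+O(\epsilon^2)$ and
\begin{alignat*}{2}
\nabla F_{\bx\bx}&=\sum h_\alpha\,\bx_\alpha^2\,f^{(3,0)}(\epsilon\bx_\alpha,\tau)\,\alpha
&&=-\frac{2\hv}{2\pi i\,\epsilon}\,\bx+O(\epsilon)\,,\\
\nabla F_{\tau\bx}&=\sum h_\alpha\,\bx_\alpha\,f^{(2,1)}(\epsilon\bx_\alpha,\tau)\,\alpha
&&=-\frac{\hv E_2}{6}\,\bx+O(\epsilon^2)\,,\\
\nabla F_{\tau\tau}&=\sum h_\alpha\,f^{(1,2)}(\epsilon\bx_\alpha,\tau)\,\alpha
&&=-\frac{\hv E_2'}{6}\,\epsilon\,\bx+O(\epsilon^3)\,.
\end{alignat*}
The first two terms of (\ref{delta}) therefore tend to
$\frac1{36}(\hv)^2\bigl(E_2^2-\frac{12}{2\pi i}E_2'\bigr)(\bx,\bx)$. Now use (\ref{ramanujan}).
$~~\Box$

\section{Singularity properties}

The first lemma applies to any prepotential and any constant metric.

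\begin{lem}\label{residue}
Let $D$ be the hyperplane defined by an affine function $\ell$, and let $\nu\neq0$ be
$g$-orthogonal to $D$. Suppose that, near a point of $D$,
\[
F=\rho\,\ell^2\log\ell+G
\]
with $G$ holomorphic and $\rho$ a non-zero constant. Then $\Delta$ is holomorphic near this
point if and only if the restriction of $\partial_\nu G$ to $D$ is affine.
\end{lem}

{\sl Proof} Choose a basis consisting of one vector $X$ transverse to $D$ and of vectors $Y$
tangent to $D$. The operators $C_Y$ are holomorphic. The operator $C_X$ is the sum of a
holomorphic one and a non-zero constant multiple of $K/\ell$, where $K=g(\nu,\cdot)\,\nu$.
Thus $\Delta$ is holomorphic if and only if, for all tangent $Y$,
\[
[K,C_Y]=g(C_Y\nu,\cdot)\,\nu-g(\nu,\cdot)\,C_Y\nu
\]
vanishes on $D$. This says that $C_Y\nu$ is proportional to $\nu$ or, equivalently, that
$g(C_Y\nu,Z)=\partial_Y\partial_Z\partial_\nu G$ vanishes on $D$ for all tangent $Z$.
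$~~\Box$

\begin{prop}\label{nopoles}
If the string condition holds, then $\Delta$ is holomorphic on $\Omega$.
\end{prop}

{\sl Proof} The singularities of $F$ lie on the locally finite family of hyperplanes
\[
D:\quad \ell:=\bz_\alpha-\omega=0\,,\qquad\omega=m+n\tau\,,\quad\alpha\in\UU\,,\quad m,n\in\ZZ\,.
\]
Singularities in codimension two are removable, so it suffices to work near a point lying on
just one such $D$. By Proposition \ref{fprop}(a), $F=\rho\,\ell^2\log\ell+G$ there. If
$\rho=0$ there is nothing to prove. Otherwise we apply Lemma \ref{residue} with
$\nu=\alpha+n\partial_u$, for which $g(\nu,\cdot)=-d\ell$. Since $\ell\log\ell\to0$, the
restriction of $\partial_\nu G$ to $D$ is the limit of $\partial_\nu F$. For the same reason
each branch of $f^{(1,0)}$ extends continuously to the singular lines, and identities for it
remain valid on them.

Put
\[
\psi(z,\tau)=f^{(1,0)}(z,\tau)-\frac{n}{6\omega}\,z^3\,,
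\]
the last term being omitted if $n=0$. By Proposition \ref{fprop}(b), the difference
$\psi(z+\omega,\tau)-\psi(z,\tau)$ equals, up to an affine function of $(z,\tau)$,
\[
\frac n6\bigl(3z^2+3zn\tau+n^2\tau^2\bigr)-\frac n6\bigl(3z^2+3z\omega+\omega^2\bigr)\,,
\]
and this is itself affine. Differentiating (B) along $\alpha$ gives
$\sum_\beta h_\beta(\alpha,\beta)\bz_\beta^3=3\bz_\alpha(\bz,\bz)$. Hence on $D$, where
$\bz_\alpha=\omega$,
\begin{align*}
\partial_\nu F&=nu\tau-u\,\bz_\alpha-\frac n2(\bz,\bz)
+\sum_{\beta\in\UU}h_\beta(\alpha,\beta)f^{(1,0)}(\bz_\beta,\tau)\\
&=-mu+\sum_{\beta\in\UU}h_\beta(\alpha,\beta)\,\psi(\bz_\beta,\tau)\,.
\end{align*}
On $D$ one has $\bz_{\beta+k\alpha}=\bz_\beta+k\omega$. The functions $\psi(\bz_\beta,\tau)$
belonging to one $\alpha$-string therefore agree up to affine functions, and their
coefficients sum to zero. So $\partial_\nu F$ is affine on $D$, as required.
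$~~\Box$

\medskip

The converse is not needed to construct solutions. It shows that the string condition cannot
be weakened.

\begin{prop}\label{converse}
If $\Delta$ is holomorphic on $\Omega$, then the string condition holds.
\end{prop}

{\sl Proof} For $k\geq 2$, an $\alpha$-string is a disjoint union of $k\alpha$-strings. We may
therefore assume that $\pm\alpha$ are the only integer multiples of $\alpha$ in $\UU$. They
are then the only vectors whose terms are singular along the hyperplane $\bz_\alpha=1$, so
$\rho=-h_\alpha/(2\pi i)\neq0$ there. Lemma \ref{residue}, with $\nu=\alpha$, gives
$F_{\alpha\tau\tau}=0$ at the generic points of this hyperplane. By (\ref{cot}) and
(\ref{series}),
\begin{equation}\label{fourier}
f^{(1,2)}(z,\tau)=\sum_{n,r\geq1}n^2q^{nr}\bigl(e^{2\pi irz}-e^{-2\pi irz}\bigr)\,,
\qquad|\Im z|<\Im\tau\,.
\end{equation}
Consider the odd function $S(\bz)=\sum_\beta h_\beta(\alpha,\beta)e^{2\pi i\bz_\beta}$. By
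continuity, $\sum_{n,r}n^2q^{nr}S(r\bz)=0$ whenever $\bz_\alpha=1$ and $q$ is sufficiently
small. The coefficients of $q,q^2,\ldots$ give in turn $S(\bz)=0$, $S(2\bz)=0,\ldots\,$. Thus
$S$ vanishes on the additive semigroup $\{\bz:\bz_\alpha\in\ZZ_{>0}\}$. Two of the characters
$e^{2\pi i\bz_\beta}$ agree on this semigroup exactly when the corresponding vectors lie in
the same $\alpha$-string. The result follows from the linear independence of distinct
characters.
$~~\Box$

\section{The Main Theorem}

\begin{thm}\label{main}
Let $\UU$ satisfy {\rm(A)}, {\rm(B)} and {\rm(C)}; in particular, $\UU$ may be any elliptic
$\vee$-system. Then the prepotential {\rm(\ref{defF})} satisfies the WDVV equations if and
only if $\UU$ satisfies the string condition and $\mu=\frac{10}{3}(\hv)^2$.
\end{thm}

{\sl Proof} Suppose that the string condition holds. By Proposition \ref{nopoles}, $\Delta$ is
holomorphic. By Proposition \ref{liouville} it is independent of $\bz$, and it vanishes
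exactly when $\delta$ does. Lemma \ref{origin} gives $\delta(\bx)$ for generic, and hence for
all, $\bx$. It vanishes identically exactly when $\mu=\frac{10}3(\hv)^2$. If the string
condition fails, then $\Delta$ has a pole by Proposition \ref{converse}.
$~~\Box$

\begin{cor}\label{printed}
Let $\UU$ be an elliptic $\vee$-system whose vectors are primitive. Then
\[
\frac12u^2\tau-\frac12u(\bz,\bz)+\sum_{\alpha\in\UU}h_\alpha f(\bz_\alpha,\tau)
+\frac{10\,(\hv)^2}{3(2\pi i)^3}\,\mathcal{L}i_3(1,q)
\]
satisfies the WDVV equations.
\end{cor}

{\sl Proof} Let $\alpha,\gamma\in\UU$ and choose $\bp\in P$ with $(\alpha,\bp)=1$. If
$\gamma+c\alpha\in\UU$, then pairing with $\bp$ shows that $c\in\ZZ$. So the $\alpha$-string
through $\gamma$ is the whole of $\UU\cap(\gamma+\CC\alpha)$. If $\gamma\in\CC\alpha$, its terms
cancel under $\beta\mapsto-\beta$. Otherwise let $\Pi$ be the plane spanned by $\alpha$ and
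$\gamma$, and put
\[
\sigma(s)=\sum_{\beta\in\Pi\cap\UU,\ (\beta,\alpha^\perp)=s}h_\beta(\alpha,\beta)\,.
\]
The sum over the string is $\sigma(s)$ at $s=(\gamma,\alpha^\perp)\neq0$. The function $\sigma$
is odd, so (\ref{pole}) reads $\sum\sigma(s)s^3\,(s^2)^{j}=0$ for all $j\geq0$, with one term
for each pair $\pm s\neq0$. This is a Vandermonde system, so $\sigma=0$ and Theorem \ref{main}
applies.
$~~\Box$

\section{Examples}

\subsection{Systems based on Weyl groups}

Suppose that the reflection in $\alpha$ preserves $\UU$ and its constants, and that
$2(\alpha,\beta)/(\alpha,\alpha)\in\ZZ$ for all $\beta\in\UU$. This reflection then preserves
every $\alpha$-string and changes the sign of $(\alpha,\beta)$. So the string condition holds
for $\alpha$, whether or not $\alpha$ is primitive. Theorem \ref{main} therefore gives a
solution for every crystallographic root system with invariant constants satisfying (A) and
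(B). This covers the systems $A_1$, $A_2$, $B_2$, $G_2$, $F_4$, $E_{6,7,8}$ and $BC_N$ of
\cite[Section 6]{S}.

The $A_N$ system of \cite{RS,S}, $N\geq2$, consists of the roots $\beta_i-\beta_j$, with
constant $\frac12$, and the weights $\pm\beta_i$, with constant $-\frac12(N+1)$. Here
$1\leq i,j\leq N+1$ and $(\beta_i,\beta_j)=\delta_{ij}-\frac1{N+1}$. For a root $\alpha$ the
reflection argument applies. For $\alpha=\pm\beta_i$ the vectors not orthogonal to $\alpha$
fall into the pairs $\{\beta_i,-\beta_i\}$ and $\pm\{\beta_j,\beta_j-\beta_i\}$, $j\neq i$. Each
pair lies in one string and contributes zero, so the string condition holds.

\subsection{Elliptic $\vee$-systems which do not give solutions}

The first example can be checked without Theorem \ref{main}.

\begin{example}\label{counter}\rm
Let $N=1$, $(z,z)=z^2$, $P=\ZZ$ and
\[
\UU=\{\pm1,\pm3\}\,,\qquad h_{\pm1}=-\frac3{16}\,,\qquad h_{\pm3}=\frac1{48}\,.
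\]
Then (A), (B) and (C) hold, with $\hv=0$. There are no planes, so this is an elliptic
$\vee$-system. Its prepotential is
\[
F=\frac12u^2\tau-\frac12uz^2+\frac1{24}f(3z,\tau)-\frac38f(z,\tau)\,,
\]
and by (\ref{delta}) the WDVV equations require
$F_{\tau\tau z}F_{zzz}=F_{\tau zz}^2-F_{\tau\tau\tau}$. At $z=\frac13$ the right-hand side is
finite and $F_{zzz}$ has a pole, while (\ref{fourier}) gives
\[
F_{\tau\tau z}\big|_{z=1/3}=-\frac{3\sqrt3\,i}{8}\,q+O(q^2)\neq0\,.
\]
So the equations fail, and adding a function of $\tau$ to $F$ cannot repair them.
\end{example}

More generally, the string condition holds for a rank one system of four vectors only if one
pair is twice the other. The length parameter in the four-vector family of
\cite[Section 6]{S} is therefore not free. The failure also occurs in higher rank.

\begin{example}\rm
Let $\UU=\mathcal{R}\cup2\mathcal{R}$, where $\mathcal{R}$ is the $A_2$ root system with
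$(\alpha,\alpha)=2$, and let all the constants equal $\frac1{51}$. Conditions (A), (B) and (C)
hold, and so do the conditions on planes, by reflection symmetry. But if
$\alpha,\beta\in\mathcal{R}$ and $(\alpha,\beta)=-1$, then the $2\alpha$-string through $\beta$
is $\{\beta\}$. By Theorem \ref{main} there is no solution for any $\mu$.
\end{example}

\section{Comments}

Each hypothesis has a definite role in the proof. The string condition and (B) remove the
poles, (B) and (C) supply the symmetries, and (A) enters only in Lemma \ref{origin}, where it
fixes $\mu$. The $\vee$-condition and the second and third families of pole conditions are
never used, and the first family is used only to derive the string condition in Corollary
\ref{printed}. It seems natural, therefore, to define an elliptic $\vee$-system by (A), (B),
(C) and the string condition. For a given set of vectors satisfying (C), this is a finite
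system of linear equations for the constants $h_\alpha$ and $\hv$.

\end{document}
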